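\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\len}{len}

\begin{document}
\title{Correlation Decay for Maximum Weight Matchings\\ on All Graphs of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the maximum weight matching with i.i.d.\ exponential edge weights has exponential decay of correlations on every graph of bounded degree, even when the boundary condition is chosen after the weights are seen. Lam and Sen had shown this for locally tree-like graphs, and had obtained a polynomial rate for maximum degree three. We also prove uniform correlation decay on all bounded-degree graphs for every continuous weight distribution whose support reaches zero, with no regularity or moment assumption. On locally tree-like graphs we prove it for every continuous distribution.
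\end{abstract}

\section{Introduction}
Give the edges of a finite simple graph $G$ independent weights $(w_e)$ with a continuous distribution function $F$. Almost surely one matching has larger total weight than all others. It is called the maximum weight matching (MWM) and is denoted by $\M_G$. This paper asks whether the event $\{e\in\M_G\}$ can be decided from the weights near $e$.

We use the formulation of Lam and Sen \cite{LS}. For an edge $e$ of a locally finite graph $G$, let $\bB_e^r(G)$ be the subgraph induced by the vertices within distance $r$ of an endpoint of $e$. Let $\partial\bB_e^r(G)$ consist of those of its vertices that have a neighbor outside it. The rest of $G$ acts on this ball only by taking away some boundary vertices. Its largest possible effect on $e$ is therefore measured by
\[
\varrho_r(G,e):=\E\sup_{A\subseteq\partial\bB_e^r(G)}\big|\one_{\{e\in\M_{\bB_e^r(G)}\}}-\one_{\{e\in\M_{\bB_e^r(G)\setminus A}\}}\big|.
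\]

\begin{question}[{\cite[Question 1.2]{LS}}]\label{q}
Let $F$ be a continuous distribution on $[0,\infty)$ and let $D\ge2$. Does $\varrho_r(G,e)$ tend to $0$ as $r\to\infty$, uniformly over graphs $G$ of maximum degree at most $D$ and over their edges $e$?
\end{question}

Lam and Sen gave two partial answers, both for exponential weights. They proved $\varrho_r\le 2D(1-(2D)^{-D})^{r-2}$ when $\bB_e^r(G)$ is a tree, and $\varrho_r\le18\log r/r$ when $D=3$.

\subsection{Main results}
Our first theorem removes both restrictions on the graph and keeps an exponential rate.

\begin{thm}\label{thm:exp}
Let the weights be exponential with mean $1$. For every $D$ there are $C,\kappa>0$ such that
\[
\varrho_r(G,e)\le Ce^{-\kappa r}
\]
for every graph $G$ of maximum degree at most $D$, every edge $e$ and every $r\ge1$.
\end{thm}

The next two theorems remove the assumption of exponential weights.

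\begin{thm}\label{thm:gen}
Let $F$ be a continuous distribution function on $\mathbb R$ with $F(x)>0$ for all $x>0$. For every $D$, we have $\varrho_r(G,e)\to0$ as $r\to\infty$, uniformly over graphs $G$ of maximum degree at most $D$ and over their edges $e$.
\end{thm}

This covers the uniform law on $[0,1]$, gamma and Gaussian laws, heavy tails, and singular laws such as the Cantor distribution.

\begin{thm}\label{thm:tree}
Let $F$ be any continuous distribution function. For every $D$, the supremum of $\varrho_r(G,e)$ over all $(G,e)$ such that $G$ has maximum degree at most $D$ and $\bB_e^r(G)$ is a tree tends to $0$ as $r\to\infty$.
\end{thm}

These results do not settle all of Question~\ref{q}. It remains open when the weights are bounded below by a positive constant and the ball contains cycles.

Most other work on this problem relies on some homogeneity of the graph. Gamarnik, Nowicki and Swirszcz \cite{GNS} treated exponential weights on regular and Poisson Galton--Watson trees. For graphs converging to a unimodular Galton--Watson tree, Enriquez, Liu, M\'enard and Perchet \cite{ELMP} identified the local limit of the MWM. Kang and Liu \cite{KL} then proved correlation decay on such trees, without a rate, for a class of continuous laws. They allow unbounded degrees and vertex weights, which we do not. Krishnan and Ray \cite{KR} proved convergence and a qualitative decay of correlations for ground states on tori, for a class of absolutely continuous laws. The recent central limit theorem of Jing, Lam and Sen \cite{JLS} rests on the tree estimate of \cite{LS}, and that paper records the general statement as a conjecture. We know of no earlier rate for $\mathbb Z^2$.

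Theorem~\ref{thm:gen} verifies the correlation decay hypothesis of \cite[Propositions 1.6 and 1.7, Corollary 1.8]{LS} for all bounded-degree graphs. The local convergence and the law of large numbers proved there thus hold for all bounded-degree limits. We also get the following.

\begin{cor}\label{cor}
Let $F$ be as in Theorem~\ref{thm:gen} and let $G$ be an infinite connected graph of bounded degree. Almost surely, exactly one matching of $G$ cannot be improved by changing finitely many edges.
\end{cor}

\subsection{A brief sketch of proof}
If the boundary has an effect larger than $c$ at a vertex, this effect travels along a long path. The odd edges and the even edges of the path both extend to nearly optimal matchings, and every alternating sum over an odd number of consecutive edges exceeds $c$. The path comes from the two-player game that W\"astlund \cite{Was} used for mean-field matching.

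Continuity of $F$ implies that the expected number of nearly optimal paths of length $n$ is at most $e^{o(n)}$. We show that small alternating sums can be inserted at any subset of linearly many places while the path stays nearly optimal. Paths without small sums are then exponentially unlikely. This way of counting goes back to Kesten's pattern theorem \cite{Kes}; see also \cite{BK}. To make an insertion we lower the edges next to the path and then \emph{permute} the weights on it. A permutation preserves the law even when $F$ is singular. Edmonds' dual solution controls the effect of odd cycles.

For Theorem~\ref{thm:exp} we need one more fact: the alternating path created by deleting a vertex has a length with an exponential tail. If much of this path lies outside large blossoms, it can be cut short in many ways. Otherwise we dissolve part of the large blossoms. This leaves a margin at many vertices, which is also unlikely. Isolating a stretch of a path and shifting the weights around a vertex are devices that also appear in \cite{KR}.

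\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects facts about bonuses, paths and duals. Section~\ref{sec:gen} proves Theorems~\ref{thm:gen} and~\ref{thm:tree}, Section~\ref{sec:exp} proves Theorem~\ref{thm:exp}, and Section~\ref{sec:inf} proves Corollary~\ref{cor}.

\section{Preliminaries}\label{sec:prelim}
From now on $H$ is a finite graph of maximum degree at most $D$, where $D\ge2$, and $v$ is a vertex of $H$. Constants never depend on $H$ or $v$. A vertex is \emph{exposed} by a matching if no edge of the matching contains it. Put $\omega(t)=\sup_x(F(x+t)-F(x))$, so that $\omega(t)\to0$ as $t\downarrow0$.

\subsection{Bonuses}
Let $\W(H)$ be the largest weight of a matching of $H$. The \emph{bonus} of $v$ is $\B(v,H)=\W(H)-\W(H\setminus v)$, see \cite{AS}. Distinguishing the possible partners of $v$ gives
\begin{equation}\label{eq:rec}
\B(v,H)=\max\Big\{0,\ \max_{u\sim v}\big(w_{uv}-\B(u,H\setminus v)\big)\Big\}.
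\end{equation}
Define
\[
\Delta_r(v,H)=\max_A|\B(v,H\setminus A)-\B(v,H)|,
\]
where $A$ ranges over all sets of vertices at distance more than $r$ from $v$.

As observed in \cite[Section 2.4]{LS}, an edge $e=uv$ lies in $\M_H$ exactly when $w_e$ exceeds $\W(H\setminus e)-\W(H\setminus\{u,v\})=\B(u,H\setminus e)+\B(v,H\setminus u)$. This threshold does not depend on $w_e$. Take $H=\bB_e^r(G)$. If no boundary condition moves either bonus by more than $c$, then the status of $e$ can change only when $w_e$ is within $2c$ of the threshold. Hence, for every $c\ge0$,
\begin{equation}\label{eq:reduce}
\varrho_r(G,e)\le\omega(4c)+\prob\big(\Delta_{r-1}(u,H\setminus e)>c\big)+\prob\big(\Delta_{r-1}(v,H\setminus u)>c\big).
\end{equation}

\subsection{The path that carries a boundary effect}
A \emph{path} $\gamma=(v_0,\dots,v_n)$ is always self-avoiding and starts at $v_0=v$. Its length is $n$, its edges are $e_k=v_{k-1}v_k$, and we write $w_k=w_{e_k}$. Put
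\[
H_k=H\setminus\{v_0,\dots,v_{k-1}\},\qquad x_k=\B(v_k,H_k),\qquad \xi_k=x_{k-1}+x_k-w_k,\qquad R_n=\sum_{k=1}^n\xi_k .
\]
By \eqref{eq:rec}, $\xi_k\ge0$. Let $\bar w_k$ be the maximum of $0$ and the weights of the edges of $H_k$ at $v_k$. It bounds both $x_k$ and every $\Delta_r(v_k,H_k)$. The \emph{deficit} of $\gamma$ is
\begin{equation}\label{eq:def}
\dfc(\gamma)=2\big(\W(H)-\W(H\setminus V(\gamma))\big)-\sum_{k=1}^nw_k=x_0+x_n+R_n ,
\end{equation}
where we used $\W(H)-\W(H\setminus V(\gamma))=x_0+\dots+x_n$. For $i\le j$ with $j-i$ even, let
\[
\Sigma(i,j)=w_i-w_{i+1}+\dots+w_j .
\]

\begin{lem}\label{lem:path}
Let $c\ge0$, and suppose that $\Delta_r(v,H)>c$, the maximum being attained at $A$. Then there is a path of length $r$ with the following properties, where $x_k^-=\min\{x_k,\B(v_k,H_k\setminus A)\}$.
\begin{enumerate}
\item[(a)] $\Sigma(i,j)>c+x_{i-1}^-+x_j^-\ge c$ whenever $1\le i\le j\le r$ and $j-i$ is even.
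\item[(b)] $R_n\le\Delta_{r-n}(v_n,H_n)$ for every $n\le r$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x_k^+$ be the larger of $x_k$ and $\B(v_k,H_k\setminus A)$, and let $g_k=x_k^+-x_k^-$. Then $g_0>c$. Suppose that $v_0,\dots,v_{k-1}$ have been chosen, with $k\le r$ and $g_{k-1}>c$. Since $x_{k-1}^+>0$, some neighbor $v_k$ attains the maximum in the recursion \eqref{eq:rec} for $x_{k-1}^+$. As $v_k\notin A$, it also appears in the recursion for $x_{k-1}^-$. So the graph with the larger bonus at $v_{k-1}$ has the smaller bonus at $v_k$, and
\[
x_{k-1}^++x_k^-=w_k\le x_{k-1}^-+x_k^+ .
\]
In particular $g_k\ge g_{k-1}$, and the construction continues. Use the equality for the positive terms of $\Sigma(i,j)$ and the inequality for the negative terms. This gives $\Sigma(i,j)\ge x_{i-1}^++x_j^-$, which proves (a). Each $\xi_k$ equals $0$ or $g_k-g_{k-1}$. Thus $R_n\le g_n$, which proves (b).
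\end{proof}

\subsection{Duals and blossoms}
A \emph{dual} consists of numbers $y_u\ge0$ for the vertices $u$ and numbers $z_S>0$ for the sets $S$ in some family of vertex sets, called \emph{blossoms}. Blossoms have odd size at least $3$, and any two of them are nested or disjoint. We call $z_S$ the \emph{mass} of $S$, and we discard a blossom whose mass is reduced to $0$. For an edge $f=uu'$, let $Z_f$ be the total mass of the blossoms containing both $u$ and $u'$. We require every edge to be \emph{covered}, which means that its \emph{slack}
\[
\sigma_f=y_u+y_{u'}+Z_f-w_f
\]
is nonnegative. An edge with zero slack is \emph{tight}. The \emph{value} of the dual is $\val=\sum_uy_u+\sum_Sz_S(|S|-1)/2$.

For a matching $N$ of weight $w(N)$, let $d_S(N)$ be the number of vertices of $S$ that are not matched inside $S$. This number is odd. Expanding the slacks gives
\begin{equation}\label{eq:slack}
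\val-w(N)=\sum_{f\in N}\sigma_f+\sum_{u\text{ exposed by }N}y_u+\frac12\sum_Sz_S\big(d_S(N)-1\big).
\end{equation}
All terms on the right are nonnegative, so $\val\ge\W(H)$. We use the following classical description of the dual produced by Edmonds' algorithm. See \cite{DPS} for an account of that algorithm, and \cite[Lemmas 16 and 18]{CGS} for the version for perfect matchings.

\begin{thm}[Edmonds \cite{Edm}]\label{thm:edm}
For any real weights there is a dual of value $\W(H)$ that is \emph{critical} in the following sense. For every blossom $S$ and every $u\in S$, the set $S\setminus\{u\}$ has a perfect matching $N$ of tight edges with $d_{S'}(N)=1$ for all blossoms $S'\subseteq S$.
\end{thm}

Given a path $\gamma$ of length $n\ge1$, write $y_k$, $Z_k$, $\sigma_k$ for $y_{v_k}$, $Z_{e_k}$, $\sigma_{e_k}$. Let $\len(S)$ be the number of edges of $\gamma$ inside $S$. A blossom that meets $\gamma$ is \emph{regular} if it meets $\gamma$ in an odd number of consecutive vertices, and \emph{irregular} otherwise.

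\begin{lem}\label{lem:irr}
Every dual satisfies
\[
\sum_{k=1}^n\sigma_k+\sum_{S\text{ irregular}}z_S\le\dfc(\gamma)+2\big(\val-\W(H)\big).
\]
\end{lem}
\begin{proof}
Form $M_1$ and $M_2$ by adding the odd edges and the even edges of $\gamma$, respectively, to an optimal matching of $H\setminus V(\gamma)$. Then $\dfc(\gamma)=2\W(H)-w(M_1)-w(M_2)$. Split the vertices of $\gamma$ in $S$ into maximal runs. A run of odd size contributes $1$ to both $d_S(M_1)$ and $d_S(M_2)$. A run of even size contributes $2$ to one of them. So for an irregular $S$ one of these numbers is at least $2$, and hence at least $3$. Now add \eqref{eq:slack} for $M_1$ and $M_2$.
\end{proof}

To \emph{dissolve} a blossom $S$ is to discard it and add $z_S/2$ to $y_u$ for each $u\in S$. This decreases no slack and raises the value by $z_S/2$. Finally, for $\eps>0$ put
\begin{equation}\label{eq:top}
z_S^{\eps}=\min\Big\{z_S,\ \Big(\eps-\sum_{S'\supsetneq S}z_{S'}\Big)_+\Big\}.
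\end{equation}
The sum of $z^\eps$ over a blossom and all blossoms containing it is the minimum of $\eps$ and their total mass.

\section{Correlation decay for general weights}\label{sec:gen}
Theorem~\ref{thm:gen} follows from \eqref{eq:reduce} and the next proposition, on letting first $r\to\infty$ and then $c\downarrow0$.

\begin{prop}\label{prop:gap}
Let $F$ be as in Theorem~\ref{thm:gen} and let $c>0$. There are $C,\kappa>0$, depending only on $F$, $D$ and $c$, such that for all $r$
\[
\prob\big(\Delta_r(v,H)>c\big)\le Ce^{-\kappa r}+D\big(1-F(\kappa r)\big).
\]
\end{prop}

We fix $c>0$ for the rest of this section.

\subsection{Two estimates}
Both estimates use only the continuity of $F$.

\begin{lem}\label{lem:count}
For every $\lambda>0$ there is $\rho>0$ such that, for all $n$,
\[
\sum_{\gamma\text{ of length }n}\prob\big(\dfc(\gamma)\le\rho n\big)\le2e^{\lambda n}.
\]
\end{lem}
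\begin{proof}
Choose $\alpha>0$ so that $\sum_{j\le2\alpha n}\binom njD^j\le e^{\lambda n}$ for all $n$. Then choose $\delta>0$ so that $2D(D^2\omega(2\delta))^\alpha\le1$, and put $\rho=\alpha\delta$.

Fix $\gamma$. The \emph{score} of a neighbor $u$ of $v_{k-1}$ in $H_{k-1}$ is $w_{v_{k-1}u}-\B(u,H_k)$. Call step $k$ a \emph{near tie} if two of these scores differ by at most $\delta$. This event depends only on the weights in $H_{k-1}$. Given the weights in $H_k$, its probability is at most $D^2\omega(2\delta)$. By successive conditioning, $\gamma$ has more than $\alpha n$ near ties with probability at most $2^n(D^2\omega(2\delta))^{\alpha n}\le D^{-n}$. These events contribute at most $1$ to the sum.

Now fix the weights, and consider a path with deficit at most $\rho n$ and at most $\alpha n$ near ties. By \eqref{eq:def}, at most $\alpha n$ of its steps have $\xi_k>\delta$. At all but $2\alpha n$ steps, therefore, $v_k$ is the unique neighbor with the highest score. The path is determined by the exceptional steps and the choices made there. So there are at most $e^{\lambda n}$ such paths.
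\end{proof}

Let $L_0>0$. A \emph{lever} in a sequence $w_1,\dots,w_\ell$ is a family of disjoint pairs $(i_t,j_t)$ of odd indices with the following properties.
\begin{itemize}
\item We have $\max_ti_t<\min_tj_t$, and the weights at these indices lie in $[-L_0,L_0]$.
\item The differences $w_{i_t}-w_{j_t}$ have a common sign, called the sign of the lever. Their absolute values are at most $c/8$ and add up to more than $L_0+c$.
\end{itemize}
The sequence is \emph{flexible} if it contains a positive lever entirely to the left of a negative lever.

\begin{lem}\label{lem:lever}
For every $\theta\in(0,1)$ there are $L_0$ and an even $\ell$ such that $\ell$ independent weights fail to be flexible with probability at most $\theta^\ell$.
\end{lem}
\begin{proof}
Put $\theta'=\theta^8/64$, and take a multiple $L_0$ of $c/8$ with $\prob(|w_e|\ge L_0)\le\theta'$. Divide $[-L_0,L_0)$ into \emph{cells} of length $c/8$. Divide the cells into \emph{bins} of a common length $\delta$, where $(32L_0/c)\,\omega(\delta)\le\theta'$. Let $t$ be the number of bins. Take an integer $K>(L_0+c)/\delta$, and set $p=Kt$ and $\ell=32t^2p$. Split the odd indices into $8t^2$ consecutive groups of size $2p$.

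A bin is \emph{rich} for a group if it contains at least $K$ of the group's weights. The group is \emph{diverse} if some cell contains two non-adjacent rich bins. In every group, at least $p$ weights lie in rich bins or outside $[-L_0,L_0)$. If the group is not diverse, then each cell has at most two rich bins, so their union has probability at most $\theta'$. A union bound over the sets of bins and of indices shows that a group fails to be diverse with probability at most $2^t4^p(2\theta')^p\le(16\theta')^p$.

If at least half of the groups are diverse, then four of them are diverse because of the same pair of bins. The first two give a positive lever with $K$ pairs, and the last two give a negative one. The failure probability is thus at most $2^{8t^2}(16\theta')^{4t^2p}\le(64\theta')^{\ell/8}=\theta^\ell$.
\end{proof}

Fix $L_0$ and $\ell$ for $\theta=(4D)^{-4}$. Then fix $L>0$ with $D\ell(1-F(L))\le\theta^\ell$. The $j$th \emph{block} of a path consists of the edges $e_k$ with $(j-1)\ell<k\le j\ell$. It is \emph{good} if its weights are flexible and $\bar w_{k-1}\le L$ for all these $k$. Otherwise it is \emph{bad}. Along a fixed path the blocks are bad independently, each with probability at most $2\theta^\ell$. A block is \emph{closed} if $\Sigma(i,i')\le c$ for some indices $i\le i'$ of equal parity in the block.

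\subsection{Closing blocks}
Put $\eps=c/(8\ell)$ and $q=F(\eps)$. The hypothesis of Theorem~\ref{thm:gen} is used only to ensure that $q>0$. Let $\varphi(x)=F^{-1}(qF(x))$, where $F^{-1}(t)=\inf\{x:F(x)\ge t\}$. Almost surely $\varphi(w_e)\le\min(w_e,\eps)$. The law of $\varphi(w_e)$ has density at most $1/q$ with respect to that of $w_e$.

Let $\gamma$ be a path, $I$ a set of its blocks, and $m\ge1$. Let $U$ be the set of vertices of $\gamma$ that are at most $m$ steps along $\gamma$ from a block in $I$. A \emph{side edge} is an edge not on $\gamma$ with an endpoint in $U$. Let $\pi$ assign a permutation to each block in $I$. We define $\Theta_{m,I,\pi}w$ by applying $\varphi$ to the weights of the side edges and permuting the weights of each block in $I$ according to $\pi$. For every event $\mathcal C$,
\begin{equation}\label{eq:cost}
\prob(\Theta_{m,I,\pi}w\in\mathcal C)\le q^{-D(\ell+2m+1)|I|}\,\prob(\mathcal C).
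\end{equation}

\begin{lem}\label{lem:close}
Let $s^*=\lceil64(L+c)\ell/c\rceil$ and let $m_1<\dots<m_{s^*+1}$ be positive integers. Let $\gamma$ have length $n=\nu\ell$ and at least $\nu/2$ good blocks. Put
\[
\Xi_s=2\dfc(\gamma)+(L+c)n/m_{s+1},
\]
and assume that $\Xi_1\le c\nu/64$. Then there are $s\le s^*$ and a set $J$ of at least $\nu/4$ blocks with the following property. For every $I\subseteq J$ there is $\pi$ such that, for the weights $\Theta_{m_s,I,\pi}w$, all blocks in $I$ are closed and $\gamma$ has deficit at most $\Xi_s$.
\end{lem}
\begin{proof}
We start from a dual of value $\W(H)$ and turn it into a dual for the new weights.

\smallskip\noindent\textbf{Step 1: large blossoms.}
Dissolve all irregular blossoms. By Lemma~\ref{lem:irr}, the value rises by at most $\dfc(\gamma)/2$. Consider the good blocks whose total slack is now at most $c/8$, and let $\mathcal S$ be the family of blossoms that contain an edge of such a block. These edges have $Z_k\le L+c$. It follows that the members of $\mathcal S$ containing any given edge of $\gamma$ have total mass at most $L+c$, because they all contain the smallest one among them. Hence $\sum_{S\in\mathcal S}z_S\len(S)\le(L+c)n$. Choose $s\le s^*$ with
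\begin{equation}\label{eq:medium}
\sum_{S\in\mathcal S:\ m_s<\len(S)\le m_{s+1}}z_S\len(S)\le(L+c)n/s^*\le c\nu/64,
\end{equation}
and call the blossoms in this sum \emph{medium}. Dissolve all $S\in\mathcal S$ with $\len(S)>m_{s+1}$. Their total mass is at most $(L+c)n/m_{s+1}$. So the resulting dual satisfies
\begin{equation}\label{eq:excess}
\sum_k\sigma_k\le\dfc(\gamma)+2\big(\val-\W(H)\big)\le\Xi_s .
\end{equation}
Let $J$ consist of the good blocks on which $\sum\sigma_k\le c/8$ and the medium blossoms contribute at most $c/8$ to $\sum Z_k$. By \eqref{eq:excess} and \eqref{eq:medium}, each condition excludes at most $\nu/8$ blocks. Thus $|J|\ge\nu/4$.

\smallskip\noindent\textbf{Step 2: small blossoms.}
Fix $I\subseteq J$ and apply $\varphi$ to the side edges, with $m=m_s$. Dissolving decreases no slack, so every remaining blossom that contains an edge of a block in $I$ belongs to $\mathcal S$. If it is not medium, call it \emph{small}. A small blossom $S$ meets $\gamma$ in an odd number of consecutive vertices, all in $U$.

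For each small $S$ put $t_S=z_S-z_S^\eps$, as in \eqref{eq:top}. Reduce the mass of $S$ by $t_S$. Add $t_S/2$ to $y$ on $S\setminus V(\gamma)$, and add $t_S$ to $y$ at the second, fourth, \dots\ vertices of $\gamma$ in $S$. The value and the slacks on $\gamma$ do not change. An edge with no endpoint in $U$ loses no slack. For a side edge $f$, the values of $y$ do not decrease, and the new $Z_f$ is at least the minimum of $\eps$ and the old $Z_f$. Since $\varphi(w_f)\le\min(w_f,\eps)$, this edge is still covered. The small blossoms now contribute at most $\eps$ to each $Z_k$. So on every block in $I$,
\begin{equation}\label{eq:resid}
\sum_k(Z_k+\sigma_k)\le c/8+\ell\eps+c/8=3c/8 .
\end{equation}

\smallskip\noindent\textbf{Step 3: permuting the weights.}
Take a block in $I$ and a pair $(i,j)$ of its positive lever, and let $d=w_i-w_j$. Exchange $w_i$ and $w_j$. For $i\le k<j$, lower $y_k$ by $d$ if $k$ is odd and raise it by $d$ if $k$ is even. This preserves the value and every slack on $\gamma$.

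Perform these exchanges one at a time. Stop as soon as $y_k\le c/4$ for some odd $k$ with $\min_ti_t\le k<\max_tj_t$, possibly before the first exchange. The process does stop. Indeed, for $k=\max_ti_t$ we initially have $y_k\le w_k+\sigma_k\le L_0+c/8$, and all the exchanges together would lower $y_k$ by more than $L_0+c$. Since $d\le c/8$, every $y_k$ that has been lowered remains above $c/8\ge\eps$. Hence the side edges stay covered.

Treat the negative lever in the same way. It lowers $y_k$ for even $k$, and the index $\min_tj_t-1$ shows that the process stops. The two levers act on disjoint sets of vertices. We end with an odd index $k$ and an even index $k'>k$ such that $y_k,y_{k'}\le c/4$. Substitute $w_i=y_{i-1}+y_i+Z_i-\sigma_i$ and use \eqref{eq:resid} to get
\[
\Sigma(k+1,k')\le y_k+y_{k'}+3c/8<c .
\]
So the block is closed.

After all blocks in $I$ have been treated, we have a dual for the new weights with the same value as in \eqref{eq:excess}. This value bounds the new $\W(H)$. Neither $\W(H\setminus V(\gamma))$ nor $\sum_kw_k$ has changed. By \eqref{eq:def} and \eqref{eq:excess}, the new deficit is at most $\Xi_s$.
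\end{proof}

\subsection{Proof of Proposition~\ref{prop:gap}}\label{sec:proofgap}
We choose the scales inductively, starting from $m_1=1$. Given $m_s$, put
\[
\eta_s=q^{D(\ell+2m_s+1)}/\ell!,\qquad\lambda_s=\frac{\log(1+\eta_s)}{8\ell}.
\]
Take $\rho_s\le c/(64\ell)$ as in Lemma~\ref{lem:count} for $\lambda=\lambda_s$, and then take $m_{s+1}>\max\{m_s,2(L+c)/\rho_s\}$.

Let $\gamma$ have length $n=\nu\ell$. Let $\mathcal C_I$ be the event that $\dfc(\gamma)\le\rho_sn$ and that the set of closed blocks is exactly $I$. Define
\[
Y_{\gamma,s}=\sum_I\sum_\pi\eta_s^{|I|}\,\one\{\Theta_{m_s,I,\pi}w\in\mathcal C_I\}.
\]
There are $(\ell!)^{|I|}$ choices of $\pi$, and the events $\mathcal C_I$ are disjoint. So \eqref{eq:cost} gives $\E Y_{\gamma,s}\le\prob(\dfc(\gamma)\le\rho_sn)$. By Lemma~\ref{lem:count} and Markov's inequality,
\begin{equation}\label{eq:markov}
\prob\big(Y_{\gamma,s}\ge e^{2\lambda_sn}\text{ for some $\gamma$ of length $n$}\big)\le2e^{-\lambda_sn}.
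\end{equation}

We may assume that $r$ is large. Put $\nu_0=\lfloor r/(2\ell)\rfloor$. The probability that some path of length $2\nu_0\ell$ has at least $\nu_0/2$ bad blocks is at most
\[
D^{2\nu_0\ell}\,4^{\nu_0}(2\theta^\ell)^{\nu_0/2}\le e^{-\nu_0}.
\]
Also $\prob(\bar w_0>\kappa r)\le D(1-F(\kappa r))$. Suppose that neither event occurs and that $\Delta_r(v,H)>c$.

Take the path of Lemma~\ref{lem:path}. For some $\nu\in[\nu_0,2\nu_0)$, its block number $\nu+1$ is good. Let $\gamma$ be its initial segment of length $n=\nu\ell$. At least half of the blocks of $\gamma$ are good. None is closed, by Lemma~\ref{lem:path}(a). By \eqref{eq:def} and Lemma~\ref{lem:path}(b),
\[
\dfc(\gamma)\le\bar w_0+2\bar w_n\le\kappa r+2L .
\]
For small $\kappa$ and large $r$, this gives $\Xi_s\le\rho_sn$ for all $s\le s^*$. Lemma~\ref{lem:close} now provides $s$ and $J$ with
\[
Y_{\gamma,s}\ge\sum_{I\subseteq J}\eta_s^{|I|}\ge(1+\eta_s)^{\nu/4}=e^{2\lambda_sn}.
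\]
Summing \eqref{eq:markov} over $s\le s^*$ and $\nu\ge\nu_0$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:tree}}
By Theorem~\ref{thm:gen}, we may assume that the support of $F$ has a minimum $a>0$. By \eqref{eq:reduce}, it is enough to prove the bound of Proposition~\ref{prop:gap} when $H$ is a tree. Side edges can no longer be made light. Instead we push the bonus of each side branch close to its least possible value.

Let $a'$ be the maximum of the support if the support is bounded. Otherwise let $a'$ be a point of the support with $a'\ge2a$. For a finite rooted tree $T$, let $\beta(T)$ be the bonus of the root when the edges at depths $1,2,3,\dots$ have weights $a,a',a,\dots$. Fix an odd $r_0$ with $(r_0-1)(a'-a)/2\ge a$. We need three facts.
\begin{enumerate}
\item[(i)] \emph{$\beta(T)$ depends only on the first $r_0$ levels of $T$.} Give these levels the weights above and give the deeper edges arbitrary weights. Every path of length $r_0$ has $\Sigma(1,r_0)\le0$. So $\Delta_{r_0}=0$ at the root by Lemma~\ref{lem:path}(a), and the deeper levels can be deleted without changing its bonus.
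\item[(ii)] \emph{For weights in the support, the bonus of the root is at least $\beta(T)$.} For bounded support, this follows from the alternating monotonicity of \eqref{eq:rec}. Otherwise $\beta(T)$ is $a$ if the root is adjacent to a leaf and $0$ if not, and the claim is clear.
\item[(iii)] \emph{The bonus of the root is at most $\beta(T)+\eps$ with probability at least some $q=q(F,D,\eps)>0$.} By \eqref{eq:rec} and the proof of (i), it suffices that every weight in the first $r_0$ levels is within $\eps/r_0$ of its prescribed value.
\end{enumerate}

For a path $\gamma$, let $T_k$ be the component of $v_k$ after the edges of $\gamma$ are removed. Put $b_k=\B(v_k,T_k)$ and $\beta_k=\beta(T_k)$. The variables $b_k$ and $w_k$ are all independent, and
\[
\W(H)-\W(H\setminus V(\gamma))=\max_N\Big(w(N)+\sum_{v_k\text{ exposed by }N}b_k\Big),
\]
where $N$ runs over the matchings of $\gamma$. So $\dfc(\gamma)$ is a function of these variables. The maximum is at most $\sum_ky_k$ whenever $y_k\ge b_k$ and $y_{k-1}+y_k\ge w_k$ for all $k$. The choice $y_k=x_k$ satisfies these constraints, has slacks $\xi_k$, and gives equality.

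Now call a block closed if $\Sigma(i,j)\le c+\beta_{i-1}+\beta_j$ for some $i\le j$ of equal parity in it. By (i), (ii) and Lemma~\ref{lem:path}(a), an initial segment of length at most $r-r_0$ of the path in that lemma has no closed block.

On an enlarged probability space, write $b_k=F_k^{-1}(U_k)$, where $F_k$ is the distribution function of $b_k$ and the $U_k$ are uniform on $[0,1]$, independent of each other and of the $w_k$. Let $\Theta_{m,I,\pi}$ permute as before and replace $U_k$ by $qU_k$ at the vertices of the blocks in $I$. Then \eqref{eq:cost} holds, and at these vertices the new $b_k$ is at most $\min(b_k,\beta_k+\eps)$.

Lemma~\ref{lem:close} remains true with these definitions. Indeed, let $J$ be the set of good blocks with $\sum\xi_k\le c/8$. Start from $y_k=x_k$ and run Step~3, with $y_k-\beta_k$ in place of $y_k$ in the stopping rule. Every $y_k$ that is lowered stays above $\beta_k+\eps$, so the constraints persist. The blocks in $I$ become closed, and the deficit does not increase. The argument of Section~\ref{sec:proofgap}, with $\nu_0=\lfloor(r-r_0)/(2\ell)\rfloor$, finishes the proof. \qed

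\section{Exponential decay for exponential weights}\label{sec:exp}
In this section the weights are exponential with mean $1$, and constants depend only on $D$. For a deterministic vector $\zeta$ and a set $\mathcal C$ of nonnegative weight vectors,
\begin{equation}\label{eq:shift}
\prob(w+\zeta\in\mathcal C)\le e^{\sum_f\zeta_f}\,\prob(\mathcal C).
\end{equation}
All modified weights below have absolutely continuous laws, so we ignore ties between matchings.

Let $M=\M_H$ and $M'=\M_{H\setminus v}$. A component of $M\triangle M'$ that avoids $v$ could be switched to improve one of the two matchings. So $\Gamma=M\triangle M'$ is a path $(v_0,\dots,v_n)$ from $v$, possibly of length $|\Gamma|=n=0$. We call $v_n$ its \emph{end} and $v_1,\dots,v_{n-1}$ its \emph{interior}. A vertex other than $v$ is \emph{idle} if both $M$ and $M'$ expose it. Apart from $v$ and the end, every vertex is either idle or matched in both.

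\begin{prop}\label{prop:tail}
There are $C,c>0$ such that $\prob(|\Gamma|\ge n)\le Ce^{-4cn}$ for all $n$.
\end{prop}

\subsection{Certificates}
Assume that $|\Gamma|\ge1$. A \emph{certificate} is a dual with value $\W(H)$ and $y_v=\B(v,H)$. For a certificate, every term on the right of \eqref{eq:slack} vanishes for $M$, and every term except $y_v$ vanishes for $M'$. Conversely, suppose that a dual, a matching of $H$ and a matching of $H\setminus v$ have these vanishing properties. Then \eqref{eq:slack} shows that the matchings are $M$ and $M'$ and that the dual is a certificate. We shall use this repeatedly to identify $\Gamma$ after a change of weights.

A critical certificate exists. To get one, subtract $\B(v,H)$ from the edges at $v$, so that the optimum becomes $\W(H\setminus v)$. Apply Theorem~\ref{thm:edm} and add $\B(v,H)$ to $y_v$. This gives $y_v\ge\B(v,H)$, and \eqref{eq:slack} for $M'$ gives the reverse inequality.

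Let $S$ be a blossom of a certificate that meets $\Gamma$. Since $d_S(M)=d_S(M')=1$, the count of runs in Lemma~\ref{lem:irr} shows that $S$ is regular and that the vertex not matched inside $S$ lies on $\Gamma$. Therefore
\begin{equation}\label{eq:full}
\text{$S$ contains no idle vertex, and no edge of $M\cap M'$ leaves $S$.}
\end{equation}

Put $h_v=\B(v,H)$, and put $h_u=\min\{\B(u,H),\B(u,H\setminus v)\}$ for the other vertices $u$ of $\Gamma$. Applying \eqref{eq:slack} to matchings that expose $u$ shows that every certificate has $y_u\le h_u$.

\begin{lem}\label{lem:crit}
Take a critical certificate and a vertex $u\ne v$ of $\Gamma$. There is a matching $N_u$ that exposes $u$ and for which all terms in \eqref{eq:slack} vanish, except for $y_u$ and possibly $y_v$. In particular $y_u=h_u$.
\end{lem}
\begin{proof}
Let $S$ be the largest blossom containing $u$, or $S=\{u\}$ if there is none. Inside $S$, use the matching of $S\setminus\{u\}$ from Theorem~\ref{thm:edm}. On the part of $\Gamma$ before $S$, follow whichever of $M,M'$ avoids the edge by which $\Gamma$ enters $S$. On the part after $S$, follow whichever avoids the edge by which $\Gamma$ leaves $S$. Elsewhere use $M\cap M'$. By \eqref{eq:full} this is a matching, and all its edges are tight. It exposes only $u$, the idle vertices, and possibly $v$ and the end. On each blossom disjoint from $S$ it agrees with $M$ or with $M'$, by regularity. This proves the first claim. It gives $\B(u,H)\le y_u$ if $N_u$ matches $v$, and $\B(u,H\setminus v)\le y_u$ otherwise.
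\end{proof}

An edge $uu'$ of $\Gamma$ is a \emph{junction} if $w_{uu'}=h_u+h_{u'}$. In a critical certificate $w_{uu'}=h_u+h_{u'}+Z_{uu'}$, so the junctions are exactly the edges of $\Gamma$ that lie in no blossom. Since $y\le h$ always, an edge of $\Gamma$ that lies in no blossom of \emph{some} certificate is also a junction. Deleting the junctions splits $\Gamma$ into \emph{pieces}. We write $|P|$ for the number of interior vertices of $\Gamma$ in a piece $P$. The \emph{margin} of an interior vertex $u$ is
\[
\mu_u=h_u-\max\big(\{0\}\cup\{w_{ux}:x\sim u,\ x\text{ idle}\}\big).
\]

\subsection{Local modifications}
The first lemma lets us delete edges at a vertex and put them back at a bounded cost.

\begin{lem}\label{lem:restore}
Let $u\ne v$, let $X$ be a set of neighbors of $u$, and let $H^*$ be $H$ without the edges from $u$ to $X$. Let $\mathcal A$ be an event for the weights of $H^*$. Suppose that on $\mathcal A$ the path $\Gamma$ of $H^*$ contains $u$ and all edges of $H^*$ at $u$, and does not end in $X$. Then on $\mathcal A$ one can construct random weights $\tilde w$ on $H$, with $\prob(\mathcal A,\ \tilde w\in\cdot\,)\le C\,\prob(\cdot)$, such that passing to $(H,\tilde w)$ has the following effects.
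\begin{enumerate}
\item[(a)] $\Gamma$ is unchanged, except that it may be extended by one edge if $u$ is its end.
\item[(b)] Junctions remain junctions.
\item[(c)] If $u$ is interior, then $\mu_u$ is unchanged and no margin decreases.
\end{enumerate}
\end{lem}
\begin{proof}
Take a critical certificate for $H^*$.

Suppose first that no vertex of $X$ is idle. For each $x\in X$, add $1$ to $y_x$ and to all edges of $H^*$ at $x$. Give the missing edges independent exponential weights conditioned to be at most $1$. These edges are covered, and we have a certificate with the same $M$ and $M'$.

Otherwise, let $x$ be the first idle vertex of $X$ in some fixed order. Give the missing edges independent exponential weights, conditioned on $s=w_{ux}$ being the largest of them and at most $1$. Add $s$ to $y_u$ and to the edges of $H^*$ at $u$. All edges are covered. If $u$ is interior, we again have a certificate with the same $M$ and $M'$. If $u$ is the end, then $y_u=s$ and $y_x=0$, so $ux$ is tight by \eqref{eq:full}. We then have a certificate once $ux$ is added to the matching that exposed $u$.

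In both cases the blossoms are unchanged and tight edges stay tight, so the new certificate is critical. This gives (a) and (b). It also shows that $h$ changes exactly as $y$ does, which gives (c). There are at most $D+1$ cases. Each involves conditioning on an event of probability bounded below, followed by a bounded translation of the weights of $H^*$. So \eqref{eq:shift} gives the bound on the law.
\end{proof}

\begin{lem}\label{lem:pieces}
There is $\kappa_1>0$ such that $\Phi=\prod_P(1+\kappa_1|P|)$, the product over the pieces of $\Gamma$, satisfies $\E\Phi\le2$.
\end{lem}
\begin{proof}
For an interior vertex $u$, let $\Pi_u$ be the product over the pieces that precede the piece of $u$. Telescoping gives
\begin{equation}\label{eq:tele}
\Phi=1+\kappa_1\sum_{u\text{ interior}}\Pi_u .
\end{equation}
We shall cut $\Gamma$ at $u$ while keeping those pieces.

Take a critical certificate and the matching $N_u$ constructed in Lemma~\ref{lem:crit}. Let $\hat M$ be the one of $M,M'$ that disagrees with $N_u$ on whether $v$ is matched, and let $f$ be its edge at $u$. The other one is the MWM of a graph $H'\in\{H,H\setminus v\}$; let $ux$ be its edge at $u$. The proof of Lemma~\ref{lem:crit} shows that
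\begin{equation}\label{eq:hu}
h_u=\B(u,H')=w_{ux}-\B(x,H'\setminus u).
\end{equation}

Let $H^f$ be $H$ without the edges at $u$ other than $f$. Replace $w_f$ by $w_f-h_u$, which is nonnegative because $f$ is tight, and replace $y_u$ by $0$. We obtain a certificate for $H^f$ whose two optimal matchings are $\hat M$ and $N_u$. The new path $\hat M\triangle N_u$ ends at $u$. It follows $\Gamma$ up to and including the edge that enters the piece of $u$. The junctions on this stretch lie in no blossom, so they remain junctions. Splitting a piece cannot decrease the product. Hence the new value of $\Phi$ is at least $\Pi_u$.

Fix $u$, $f$, $x$ and $H'$. The right side of \eqref{eq:hu} does not involve $w_f$. Given the other weights, we have therefore translated $w_f$ downwards. By \eqref{eq:shift}, and then by Lemma~\ref{lem:restore}(a) and (b),
\begin{align*}
\E\big[\Pi_u;\ u\text{ interior}\big]&\le2D\sum_{f\ni u}\E\big[\Phi(H^f);\ \Gamma(H^f)\text{ ends at }u\big]\\
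&\le C\,\E\big[\Phi;\ \Gamma\text{ ends within distance $1$ of }u\big].
\end{align*}
Summing over $u$ in \eqref{eq:tele} gives $\E\Phi\le1+\kappa_1C(D+1)\E\Phi$. Here $C$ does not depend on $\kappa_1$, and $\Phi$ is bounded because $H$ is finite. Take $\kappa_1=1/(2C(D+1))$.
\end{proof}

\begin{lem}\label{lem:margin}
There is $\kappa_2>0$ with the following property. Let $\gamma$ be a path, let $U$ be a set of its interior vertices that are not adjacent in $H$ to its end, and let $0<\eps\le1$. Then
\[
\prob\big(\Gamma=\gamma,\ \mu_u\ge\eps\text{ for all }u\in U\big)\le e^{-\kappa_2\eps|U|}\,\prob(\Gamma=\gamma).
\]
\end{lem}
\begin{proof}
Fix $u\in U$. Let $\mathcal F$ be the event that $\Gamma=\gamma$ and that all margins on $U\setminus\{u\}$ are at least $\eps$. By induction on $|U|$, it suffices to prove $\prob(\mathcal F,\ \mu_u<\eps)\ge\kappa_2\eps\,\prob(\mathcal F)$.

Let $ux$ and $ux'$ be the odd and the even edge of $\gamma$ at $u$. When $\Gamma=\gamma$, the number $h_u$ equals
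\[
\tau=\min\big\{w_{ux}-\B(x,H\setminus u),\ w_{ux'}-\B(x',H\setminus\{u,v\})\big\}.
\]
Let $H^*$ be $H$ without the other edges at $u$, and let $\mathcal A$ be the event $\mathcal F\cap\{\mu_u<\eps\}$ for the graph $H^*$.

Suppose that $\mathcal F$ occurs in $H$. Take a critical certificate and any $t\in(0,\eps)$, and add $t-\tau$ to $w_{ux}$, $w_{ux'}$ and $y_u$. This gives a certificate for $H^*$ with the same $M$ and $M'$. In $H^*$ we have $\mu_u=h_u=t$, by the formula for $\tau$. No other margin has decreased, because $h\ge y$. So the new weights lie in $\mathcal A$.

Condition on the weights of $H\setminus u$, on $w_{ux}-w_{ux'}$, and on $\tau\ge0$. Then $\tau$ is exponential with rate $2$. We have just shown that if $\mathcal F$ is possible under this conditioning, then $\mathcal A$ holds whenever $0<\tau<\eps$. Hence $\prob(\mathcal A)\ge(1-e^{-2\eps})\prob(\mathcal F)$. Finally, Lemma~\ref{lem:restore}(a) and (c) give $\prob(\mathcal A)\le C\,\prob(\mathcal F,\ \mu_u<\eps)$.
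\end{proof}

\subsection{Proof of Proposition~\ref{prop:tail}}
Let $p\ge Q\ge32$ be integers, to be chosen at the end, and put $m=Qp$ and $\eps=Q/p$. Fix a path $\gamma$ of length $n\ge\max\{p,8(D+2)\}$. On the event $\Gamma=\gamma$, take a critical certificate. We shall translate the weights so that Lemma~\ref{lem:pieces} or Lemma~\ref{lem:margin} applies.

\smallskip\noindent\textbf{Step 1: room at the end.}
No neighbor of $v_n$ is idle, because one of $M,M'$ exposes $v_n$ and the weights are positive. For each neighbor $x\ne v_{n-1}$ of $v_n$, add $1$ to $y_x$ and to all edges at $x$ other than $xv_n$. We still have a certificate. The edges at $v_n$ that are not on $\gamma$ now have slack at least $1$.

\smallskip\noindent\textbf{Step 2: long blossoms.}
Call a blossom $S$ \emph{long} if $\len(S)>m$. For each long $S$, reduce its mass by $z_S^\eps$ and add $z_S^\eps/2$ to $y$ on $S\setminus\{v_n\}$. The numbers $z_S^\eps$ add up to at most $\eps$ at every vertex, so
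\[
\sum_{S\text{ long}}z_S^\eps\le\eps n/m=n/p^2 .
\]
The edges off $\gamma$ stay covered; at $v_n$ this uses Step~1. By \eqref{eq:full}, the edges of $M\cap M'$ stay tight, and $y$ still vanishes at the idle vertices. It also vanishes at $v_n$. Each long $S$ changes the slack of at most two edges of $\gamma$, by $\pm z_S^\eps/2$. So the slacks on $\gamma$, of which the last may now be negative, satisfy $\sum_k|\sigma_k|\le n/p^2$.

Call a vertex of $\gamma$ \emph{deep} if the long blossoms containing it had total mass at least $\eps$. At a deep interior vertex, $y$ has risen by $\eps/2$. A vertex that is not deep lies in no remaining long blossom.

\smallskip\noindent\textbf{Step 3: making the path tight.}
Define $\alpha_n=0$ and $\alpha_{k-1}+\alpha_k=\sigma_k$. Each of the sequences $0,\alpha_{n-1},\alpha_{n-3},\dots$ and $0,\alpha_{n-2},\alpha_{n-4},\dots$ has total variation at most $n/p^2$. Split $\{0,\dots,n-1\}$ into at most $2n/p$ consecutive \emph{intervals} of $p$ indices, the last one possibly shorter. For $k<n$, take the maximum of $\alpha_j$ over the indices $j\equiv k\pmod2$ in the interval of $k$, and round it up to a multiple $\theta_k$ of $1/p$. Put $\theta_n=0$. Then $\theta_k\ge\alpha_k$ and
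\[
\sum_k(\theta_k-\alpha_k)\le2p\cdot n/p^2+n/p=3n/p .
\]

Add $\theta_k-\alpha_k$ to $y_k$, and add $\theta_{k-1}+\theta_k$ to $w_k$. Every edge of $\gamma$ becomes tight, and in particular has nonnegative weight. We have reached weights $w'$ with a certificate for the same $M$ and $M'$. So $\Gamma=\gamma$ for $w'$ as well.

The coordinates of $w'-w$ add up to at most $D^2+7n/p$. The vector $p\theta$ is described by two integer sequences, one for each parity. Each has at most $2n/p$ terms and, when started from $0$, total variation at most $3n/p$. So $w'-w$ lies in a deterministic set of at most $e^{Cn/p}$ vectors, where $C$ does not depend on $p$ or $Q$.

\smallskip\noindent\textbf{Step 4: two alternatives.}
Suppose that at least $n/2$ interior vertices are not deep. For $w'$ they lie in pieces with at most $m+1$ vertices. By concavity of the logarithm,
\begin{equation}\label{eq:alt1}
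\log\Phi(w')\ge\frac n2\cdot\frac{\log(1+\kappa_1(m+1))}{m+1}\ge\frac np\cdot\frac{\log(1+\kappa_1Qp)}{4Q}.
\end{equation}

Otherwise at least $n/2-1$ interior vertices are deep. Each of them has margin at least $\eps/2$ for $w'$. Indeed, before Step~2 we had $y_u\ge w_{ux}$ for every idle neighbor $x$, by \eqref{eq:full}, and these weights have not changed since. The deep vertices form runs of more than $m$ vertices, because all vertices of $\gamma$ in the smallest long blossom containing a deep vertex are deep. Keep only those intervals of Step~3 that consist entirely of deep vertices. This loses at most $2p$ vertices per run, and so at most $4n/Q\le n/8$ in total. Remove also $v_0$ and the neighbors of $v_n$. We are left with a set $U$ such that
\begin{equation}\label{eq:alt2}
|U|\ge n/4,\qquad\mu_u(w')\ge\eps/2\quad\text{for all }u\in U.
\end{equation}
Given $\gamma$, there are at most $2^{2n/p}$ possibilities for $U$.

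Apply \eqref{eq:shift} to each possible translation, and sum over $\gamma$. We bound the probability of \eqref{eq:alt1} by Lemma~\ref{lem:pieces} and Markov's inequality, and that of \eqref{eq:alt2} by Lemma~\ref{lem:margin}. This gives
\[
\prob(|\Gamma|=n)\le e^{C_1n/p}\left[2\exp\Big(-\frac np\cdot\frac{\log(1+\kappa_1Qp)}{4Q}\Big)+\exp\Big(-\frac np\cdot\frac{\kappa_2Q}8\Big)\right],
\]
where $C_1$ depends only on $D$. First choose $Q$ with $\kappa_2Q/8\ge C_1+1$. Then choose $p$ with $\log(1+\kappa_1Qp)\ge4Q(C_1+1)$. We get $\prob(|\Gamma|=n)\le3e^{-n/p}$ for all large $n$, and the proposition follows. \qed

\subsection{Proof of Theorem~\ref{thm:exp}}
Let $c$ be the constant of Proposition~\ref{prop:tail}, and let $\gamma$ be a path of length $n$ with $R_n<c$. Add $2c$ to $w_1,\dots,w_{n-1}$ and add $c$ to $w_n$. A matching then gains $c$ for each of $v_0,\dots,v_{n-1}$ that it matches along $\gamma$.

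For the original weights, $\xi_k=\W(H_{k-1})-w_k-\W(H_{k+1})$. So the odd edges of $\gamma$ extend to a matching of $H$ that is within $R_n$ of optimal, and the even edges extend to such a matching of $H\setminus v$. Each of the two receives the largest gain possible in its graph. Since $R_n<c$, the new optimal matchings must also receive the largest possible gains. They therefore contain the odd edges and the even edges of $\gamma$, respectively. In other words, the new $\Gamma$ begins with $\gamma$. By \eqref{eq:shift},
\[
\sum_{\gamma\text{ of length }n}\prob(R_n<c)\le e^{2cn}\,\prob(|\Gamma|\ge n)\le Ce^{-2cn}.
\]

Suppose that $\Delta_r(v,H)>0$, and let $n\le r$. By Lemma~\ref{lem:path}(b), some path of length $n$ has either $R_n<c$ or $\Delta_{r-n}(v_n,H_n)>c/2$. For a fixed path the graph $H_n$ is deterministic, so Proposition~\ref{prop:gap} applies to it. Hence
\[
\prob\big(\Delta_r(v,H)>0\big)\le Ce^{-2cn}+C'D^ne^{-\kappa'(r-n)}
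\]
for some $C',\kappa'>0$. If $n=\lfloor\delta r\rfloor$ and $\delta>0$ is small, both terms decay exponentially in $r$. The theorem now follows from \eqref{eq:reduce}, applied with $0$ in place of $c$. \qed

\section{Maximum weight matching on an infinite graph}\label{sec:inf}
\begin{proof}[Proof of Corollary~\ref{cor}]
Take the MWMs of balls that exhaust $G$. No subsequential limit of them can be improved by a finite change, which gives existence. Conversely, let $N$ be any matching that cannot be so improved. Let $A$ be the set of vertices of $\bB_e^r(G)$ that $N$ matches to vertices outside this ball. Then the restriction of $N$ to the ball is $\M_{\bB_e^r(G)\setminus A}$. So the probability that two such matchings disagree at $e$ is at most $\varrho_r(G,e)$ for every $r$. By Theorem~\ref{thm:gen} it is zero, and there are only countably many edges.
\end{proof}

\end{document}
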